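# Sharp consistency of binned information criteria for nonparametric mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du Roy de Chaumaray and Marbac select the number of components and the relevant variables of a mixture of product distributions by binning each variable and penalizing the resulting likelihood. We prove that this estimator is consistent for every finite mixture of product measures. We need no regularity, no identifiability and no upper bound on the number of components. The bins may depend on the data, and the dimension may grow.

In fixed dimension $J\ge3$, BIC with $B_n$ quantile bins is consistent for all mixtures if and only if $B_n\to\infty$ and $B_n\log n=o(n)$, and the convergence is then almost sure. In growing dimension there is a sharp threshold at $n^{B_n/2}$ variables. The main tool is a finite-sample inequality: if a density is a polynomial of degree $d$ in $D$ parameters, the maximal log-likelihood ratio is $O(D\log(2d))$, uniformly in the sample size and the true distribution.

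## 1. Setting and results

### 1.1 The problem

Let $X_1,\dots,X_n$ be i.i.d. with law $P$ on $\mathbb R^J$, where $P$ is a finite mixture of products of arbitrary Borel probability measures. Let $K_0$ be the least number of components in such a representation. Let $\Omega_0$ be the set of coordinates that are not independent of the vector of all other coordinates, and put $s_0=|\Omega_0|$. Splitting off the remaining, *irrelevant*, coordinates one at a time gives
$$P=P_*\otimes\bigotimes_{j\notin\Omega_0}P_j .$$
The law $P_*$ on $\mathbb R^{\Omega_0}$ also needs exactly $K_0$ components, and none of its coordinates is independent of the others. As $n\to\infty$ we keep $P_*$ fixed. The dimension $J=J_n$ and the laws $P_j$ may vary with $n$.

Write $[N]=\{1,\dots,N\}$. The target $M_0=(K_0,\Omega_0)$ belongs to
$$\mathcal M=\{(1,\emptyset)\}\cup\{(K,\Omega):K\ge2,\ \Omega\subset[J],\ |\Omega|\ge2\}.$$
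A model $M=(K,\Omega)\ne M_0$ *overfits* if $K\ge K_0$ and $\Omega\supset\Omega_0$. Otherwise it *underfits*.

**Bins.** Each axis is partitioned into $B=B_n\ge2$ intervals, possibly empty, and $Y_i\in[B]^J$ records the bins of $X_i$. The number $B_n$ is deterministic. The partitions may be any measurable function of the $J$ marginal empirical distributions.

The *mesh* $w_n$ is the maximum, over $j\in\Omega_0$ and the bins of variable $j$, of the fraction of the sample that lies in the bin and differs from the bin's most frequent value. It is $0$ if $\Omega_0=\emptyset$.

For $B\le n$, *quantile bins* are closed on the right and cut at the order statistics of ranks $\lceil bn/B\rceil$, $1\le b<B$. They satisfy $w_n\le1/B$, even with ties.

**The estimator.** Let $T(K,\Omega)$ be the maximum of $\sum_i\log q(Y_i)$ over the probability mass functions
$$q(y)=\sum_{k=1}^K\pi_k\prod_{j=1}^J\alpha_{kj}(y_j),\qquad \alpha_{1j}=\dots=\alpha_{Kj}\ \text{ for } j\notin\Omega .$$
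Put $x(M)=(K-1)|\Omega|$ and $x_0=x(M_0)$. The number of parameters is
$$\nu(M)=K-1+(B-1)(J+x(M)).$$
The estimator $\widehat M$ maximizes $W(M)=T(M)-\mathrm{pen}_n(M)$, with ties broken by a fixed rule. Unless stated otherwise, the maximum is over all of $\mathcal M$. BIC is the penalty $\frac12\nu(M)\log n$.

We call $\widehat M$ *consistent* if $\mathbb P(\widehat M=M_0)\to1$, and *strongly consistent* if almost surely $\widehat M=M_0$ for all large $n$.

### 1.2 Previous results

Theorem 1 of the arXiv version of Du Roy de Chaumaray and Marbac [1] states consistency under these hypotheses:

- $J$ is fixed and an upper bound on $K_0$ is known.
- Three variables have linearly independent component densities.
- The densities are Lipschitz and almost everywhere positive on compact sets, and the log-densities have an integrable envelope.
- The bins are deterministic, have lengths at least of order $1/B$, and have asymptotically dense endpoints. Also $B\log^3n=o(n)$.
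- $B\ll\mathrm{pen}_n(M)\ll n$, and the ratio of the penalties of strictly nested models tends to infinity.

The journal version lets the upper bound on $K_0$ grow with $n$. I know that version only from its abstract, so the detailed comparison is with the arXiv version.

Kasahara and Shimotsu [2] and Kwon and Mbakop [3] estimate $K_0$, or a lower bound for it, through ranks. They rely on linear independence and do not select variables. For a fixed number of categorical variables with fixed alphabets, Toussile and Gassiat [4] prove consistency of BIC-type criteria. Bontemps and Toussile [5] prove an oracle inequality for categorical data with a penalty of order $\nu\log(nJ)$ and an unspecified constant.

For fixed parametric mixture families under smoothness assumptions, Gassiat and van Handel [6] remove the upper bound on the order and show that $\log\log n$ is the minimal penalty rate for strong consistency. Nguyen and Nguyen [7] weaken the regularity assumptions, using an upper bound on the order and penalties of larger order than BIC.

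### 1.3 New results

Put $\gamma_n=\log(2+\min\{J_n,\log n\})$. This is bounded for fixed $J$ and is always $O(\log\log n)$.

**Theorem 1.** Consider any lists $\mathcal M_n\subset\mathcal M$ containing $M_0$, and penalties satisfying
$$\mathrm{pen}_n(M)-\mathrm{pen}_n(M_0)\ge u_n\,(x(M)-x_0)-v_n\mathbf 1\{M\text{ underfits}\}\qquad(M\in\mathcal M_n),\tag{1}$$
where $v_n\ge0$, $u_n\to\infty$ and $u_n+v_n=o(n)$. For every $\varepsilon\in(0,1)$ there are $A=A(\varepsilon,K_0,s_0)$ and $\eta=\eta(P_*)>0$ such that, if $u_n\ge AB_n\gamma_n$ eventually, then for all large $n$
$$\mathbb P\big(\exists M\in\mathcal M_n\setminus\{M_0\}:W(M)\ge W(M_0)\big)\le J_n\,e^{-(1-\varepsilon)u_n}+\mathbb P(w_n>\eta).$$

The penalty $c_n\nu(M)$, with $c_n>0$, satisfies (1) with $u_n=c_n(B_n-1)$ and $v_n=K_0c_n$. For this penalty $u_n$ always denotes $c_n(B_n-1)$. Section 8 shows that Theorem 1 contains the theorem quoted above.

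**Theorem 2 (converses).** Use quantile bins and the penalty $c_n\nu$.

(a) Fix $J\ge3$. If $\widehat M$ is consistent for every finite mixture of product measures on $\mathbb R^J$, then $B_n\to\infty$, $c_nB_n=o(n)$ and $\liminf c_n\ge\frac12$.

(b) Let $P_*$ be arbitrary and let the irrelevant variables have no atoms. If $\log n\ll u_n\ll n$ and $J_n\ge e^{(1+\varepsilon)u_n}$ for some $\varepsilon>0$, then $\mathbb P(\widehat M=M_0)\to0$.

Thus, in fixed dimension, some penalty $c_n\nu$ works for all mixtures exactly when $B_n\to\infty$ and $B_n=o(n)$. For BIC we obtain the following.

**Corollary 3.** Use quantile bins and BIC, and let $0<\varepsilon<\frac12$.

(a) For fixed $J\ge3$, BIC is consistent for every $P$ if and only if
$$B_n\to\infty\quad\text{and}\quad B_n\log n=o(n).\tag{2}$$

(b) Under (2), BIC is strongly consistent whenever $J_n\le n^{(1/2-\varepsilon)B_n}$.

(c) Under (2), if $J_n\ge n^{(1/2+\varepsilon)B_n}$ and the irrelevant variables have no atoms, then $\mathbb P(\widehat M=M_0)\to0$.

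For deterministic bins we also find the exact constant in the minimal penalty for strong consistency.

**Theorem 4.** Fix $J$ and $P$, and observe a single infinite sample. Let the bins be deterministic and depend on $n$ only through $B_n$, with $w_n\to0$ almost surely. Use the penalty $c_n\nu$, with $c_n\to\infty$ and $u_n=o(n)$. If $\liminf u_n/\log\log n>1$, then $\widehat M$ is strongly consistent. The constant $1$ cannot be lowered.

The positive results rest on the next inequality. A *random polynomial* is a polynomial in $\theta\in\mathbb R^D$ whose coefficients are real random variables.

**Theorem 5.** For each $\lambda\in[\frac12,1)$ there is a constant $C_\lambda$ with the following property. Let $Y,Y_1,\dots,Y_n$ be i.i.d. on any space, and let $\emptyset\ne\Theta\subset\mathbb R^D$. Let $f_\theta(Y)$ be a random polynomial of degree at most $d$, where $D,d\ge1$. Suppose $f_\theta\ge0$ and $\mathbb Ef_\theta(Y)\le1$ for $\theta\in\Theta$. Then $L_\theta=\prod_{i\le n}f_\theta(Y_i)$ satisfies
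$$\mathbb E\sup_{\theta\in\Theta}L_\theta^\lambda\le(C_\lambda d)^D\Big(\sup_{\theta\in\Theta}\mathbb EL_\theta^\lambda\Big)^{1/2}.\tag{3}$$

In particular, $\sup_\theta\log L_\theta\le2D\log(C_{1/2}d)+2t$ with probability at least $1-e^{-t}$, however singular the model is.

Bounds free of $\log n$ are known for the multinomial likelihood ratio [8] and for the local Hellinger entropy of convex hulls [9]. Both concern degree one. Some structural hypothesis is necessary, since in logistic regression with $D\ge3$ the worst case is of order $D\log(en/D)$ [10].

**Limitations.** As in [1], the results concern global maximizers and not the output of an EM run. In fixed dimension I do not determine the best constant $c_n$ between $\frac12$ and the value given by Theorem 1. I do not prove that the factor $\gamma_n$ is necessary.

## 2. Proof of Theorem 5

Fix $\lambda\in[\frac12,1)$ and write $\|F\|=\mathbb E|F|^\lambda$. This functional is subadditive, is multiplicative on independent variables, and satisfies $\|F\|\le(\mathbb E|F|)^\lambda$.

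The likelihood ratio $L_\theta$ can have degree $nd$. We show that it is either small or close to a polynomial of degree $O(d)$, and then count dimensions. The counting step is Auerbach's classical basis argument; compare the total sensitivity bounds in [11]. Truncating likelihood ratios is familiar from the low-degree method [12].

**Lemma 6.** If a countable family $\mathcal F$ of random variables spans a space of dimension $N$, then
$$\mathbb E\sup_{F\in\mathcal F}|F|^\lambda\le N\sup_{F\in\mathcal F}\|F\|.$$

*Proof.* Identify almost surely equal variables. We may assume $\sigma=\sup_{\mathcal F}\|F\|\in(0,\infty)$. On the span, $\|\cdot\|$ is continuous, positive away from $0$, and homogeneous of degree $\lambda$. So the ball $\{\|F\|\le\sigma\}$ is compact.

Choose $F_1,\dots,F_N$ in this ball with maximal absolute determinant. By Cramer's rule, every $F$ in the ball equals $\sum_ic_iF_i$ with $|c_i|\le1$. Hence $|F|^\lambda\le\sum_i|F_i|^\lambda$. Take the supremum and then the expectation. ∎

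**Lemma 7.** There is an integer $a=a(\lambda)\ge1$ with the following property. Let the sequences $(f_i,f_i^{[1]},f_i^{[2]},\dots)$, $i\in[N]$, be independent. Suppose that $f_i\ge0$, $\mathbb Ef_i\le1$, $f_i^{[r]}=f_i$ for all large $r$, and
$$\sum_i\|f_i-f_i^{[r]}\|\le e^{-2r}\qquad(r\ge1).$$
Put $f_i^{[0]}=1$ and $L=\prod_if_i$, and define
$$\prod_i\Big(1+\sum_{r\ge1}z^r\big(f_i^{[r]}-f_i^{[r-1]}\big)\Big)=\sum_mc_mz^m,\qquad Q_r=\sum_{m\le ar}c_m.\tag{4}$$
Then $\min\{\|L\|,\|L-Q_r\|\}\le e^{-r}$ for every integer $r\ge1$.

*Proof.* Let $H=\sum_i(1-\mathbb Ef_i^\lambda)$. Each term is nonnegative, and $\|L\|\le e^{-H}$. We may therefore assume $H<r$.

For complex $w$ we have $|1+w|\le1+\operatorname{Re}w+\min\{|w|^2/2,\,2|w|\}$. The function
$$\varphi(\xi)=1+\lambda\xi-(1+\xi)^\lambda$$
is continuous and positive on $[-1,\infty)\setminus\{0\}$. It is of order $\xi^2$ at $0$ and of order $\xi$ at infinity. So there is an integer $a_0\ge e/\lambda$, depending only on $\lambda$, such that
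$$|1+z\xi|\le1+\xi\operatorname{Re}z+a_0\varphi(\xi)\qquad(\xi\ge-1,\ |z|=e).$$
Put $\xi_i=f_i-1$. Since $\mathbb E\xi_i\le0$ and $\operatorname{Re}z+a_0\lambda\ge0$, we get
$$\mathbb E|1+z\xi_i|\le1+a_0(1-\mathbb Ef_i^\lambda)\qquad(|z|=e).$$
For $I\subset[N]$ and $m\in\mathbb Z$, let $e_m^I$ be the coefficient of $z^m$ in $\prod_{i\notin I}(1+z\xi_i)$. Independence and Cauchy's formula on $|z|=e$ give $\mathbb E|e_m^I|\le e^{a_0H-m}$. Hence
$$\|e_m^I\|\le e^{\lambda(a_0H-m)}.\tag{5}$$

The $i$th factor in (4) equals $1+z\xi_i+\sum_{l\ge1}z^l\delta_{il}$, where $\delta_{i1}=f_i^{[1]}-f_i$ and $\delta_{il}=f_i^{[l]}-f_i^{[l-1]}$ for $l\ge2$. By hypothesis,
$$\sum_{i,l}e^l\|\delta_{il}\|\le\sum_{l\ge1}(e^l+e^{l+1})e^{-2l}<3.$$
Expanding the product gives
$$c_m=\sum_{I\subset[N]}\ \sum_{(l_i)_{i\in I}}e^I_{m-\sum l_i}\prod_{i\in I}\delta_{il_i}.$$
The factors in each term are independent. By (5),
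$$\|c_m\|\le e^{\lambda(a_0H-m)}\prod_i\Big(1+\sum_le^{\lambda l}\|\delta_{il}\|\Big)\le e^{3+\lambda(a_0r-m)}.$$
Setting $z=1$ in (4) gives $L=\sum_mc_m$. With $a=a_0+10$,
$$\|L-Q_r\|\le\sum_{m>ar}\|c_m\|\le\frac{e^{3-10\lambda r}}{e^\lambda-1}\le e^{4-5r}\le e^{-r}.\qquad∎$$

Theorem 5 is the case $f^{[r]}=f$ of the following statement.

**Proposition 8.** Inequality (3) remains true when the random polynomial $f_\theta$ has arbitrary degree, provided there are random polynomials $f_\theta^{[r]}(Y)$ of degree at most $rd$, equal to $f_\theta(Y)$ for all large $r$, such that
$$\|f_\theta-f_\theta^{[r]}\|\le e^{-2r}/n\qquad(\theta\in\Theta,\ r\ge1).$$

*Proof.* By continuity in $\theta$ we may take $\Theta$ countable. Put $\sigma=\sup_\theta\|L_\theta\|\le1$. Apply Lemma 7 to the variables $f_\theta(Y_i)$. The coefficient of $z^r$ in each factor of (4) has degree at most $rd$ in $\theta$. So $Q_{r,\theta}$ is a random polynomial of degree at most $ard$.

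For $r\ge0$, set $F_{r,\theta}=0$ if $\|L_\theta\|\le e^{-r}$, and $F_{r,\theta}=Q_{r,\theta}$ otherwise. In both cases
$$\|L_\theta-F_{r,\theta}\|\le\min\{\sigma,e^{-r}\}\le\sqrt\sigma\,e^{-r/2}.$$
These bounds are summable and $F_{0,\theta}=0$. Hence, almost surely,
$$L_\theta=\sum_{r\ge1}(F_{r,\theta}-F_{r-1,\theta}),\qquad\text{with}\quad\|F_{r,\theta}-F_{r-1,\theta}\|\le3\sqrt\sigma\,e^{-r/2}.$$

As $\theta$ varies, the $r$th increment stays in the span of the coefficients of $Q_r$ and $Q_{r-1}$, where $Q_0=0$. For $0<h<1$, the number of monomials of degree at most $R$ in $D$ variables is at most
$$\sum_{\beta\in\mathbb Z_{\ge0}^D}h^{|\beta|-R}=h^{-R}(1-h)^{-D}.$$
Take $R=ard$ and $h=4ad/(1+4ad)$. The span then has dimension at most $2e^{r/4}(1+4ad)^D$. Lemma 6 gives
$$\mathbb E\sup_\theta L_\theta^\lambda\le6\sqrt\sigma\,(1+4ad)^D\sum_{r\ge1}e^{-r/4}\le(110\,ad)^D\sqrt\sigma.\qquad∎$$

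## 3. Latent class models

A latent class model on $J$ variables has degree $J+1$. A second use of Lemma 7, across variables, reduces the contribution of the irrelevant variables to $O(\log n)$.

**Lemma 9.** Let $s+t\ge1$ and $1\le K,m\le n$. Let $p=p_0\otimes p_1\otimes\dots\otimes p_t$, where $p_0$ is any law on $[B]^s$ and $p_1,\dots,p_t$ are laws on $[B]$. Let $\mathcal Q$ be a nonempty set of mixtures of $K$ product laws on $[B]^{s+t}$, and put $\Delta=\inf_{q\in\mathcal Q}\mathrm{TV}(p,q)$. If $Y_1,\dots,Y_m$ are i.i.d. with law $p$, then
$$\log\mathbb E\sup_{q\in\mathcal Q}\prod_{i\le m}\Big(\frac{q(Y_i)}{p(Y_i)}\Big)^\lambda\le CK(s+t)B\log\big(2+s+\min\{t,\log n\}\big)-\frac{1-\lambda}2\,m\Delta^2,$$
where $C$ depends only on $\lambda$.

*Proof.* By Hölder's inequality and the bound $(\sum\sqrt{pq})^2\le1-\mathrm{TV}(p,q)^2$,
$$\sum q^\lambda p^{1-\lambda}\le\Big(\sum\sqrt{pq}\Big)^{2(1-\lambda)}\le e^{-(1-\lambda)\Delta^2}.$$
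This controls the last factor in (3).

On the support of $p$, the ratio $f_\theta=q/p$ is a polynomial of degree at most $s+t+1$ in $\theta=(\pi,\alpha)$. The number of parameters is $D=K+K(s+t)B\le2K(s+t)B$. If $t\le\log n$, Theorem 5 finishes the proof.

Otherwise write $y=(y_0,y_1,\dots,y_t)$ with $y_0\in[B]^s$, and
$$f_\theta=\sum_{k=1}^Kh_kg_k,\qquad g_k=\prod_{j=1}^t\frac{\alpha_{kj}(y_j)}{p_j(y_j)}.$$
Here $h_k\ge0$ depends only on $y_0$, has degree at most $s+1$ in $\theta$, and has mean at most $\pi_k$.

Apply Lemma 7 to the $t$ independent factors of $g_k$, each approximated by itself. We obtain random polynomials $Q_{k,l}$ of degree at most $al$ such that
$$\min\{\|g_k\|,\|g_k-Q_{k,l}\|\}\le e^{-l},\qquad Q_{k,l}=g_k\ \text{ for } l\ge t.$$
Let $\ell_k(\theta)$ be the largest $l\in\{0,\dots,t\}$ with $\|g_k\|\le e^{-l}$. The values of $(\ell_1,\dots,\ell_K)$ split the parameter set into at most $(t+1)^K\le e^D$ pieces.

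Fix one piece and put $\tau=\lceil2+2\log n\rceil$. Define $g_k^{[r]}=0$ if $\tau r\le\ell_k$, and $g_k^{[r]}=Q_{k,\tau r}$ otherwise. Then $\|g_k-g_k^{[r]}\|\le e^{-\tau r}$ on this piece.

The random polynomial $f_\theta^{[r]}=\sum_kh_kg_k^{[r]}$ has degree at most $r(s+1+a\tau)$ and equals $f_\theta$ for large $r$. Since $h_k$ is independent of $g_k-g_k^{[r]}$,
$$\|f_\theta-f_\theta^{[r]}\|\le Ke^{-\tau r}\le e^{-2r}/m.$$
Apply Proposition 8 with $d=s+1+a\tau$ and sum over the pieces. ∎

## 4. Data-dependent bins

Conditioning on the marginal samples fixes the bins, but it turns the data into draws without replacement. The next lemma bounds the cost. See [13] for related density-ratio bounds.

**Lemma 10.** Draw $k\le\rho N$ balls, where $\rho<1$, from an urn of $N$ balls with at most $B$ colours. The probability of any colour sequence without replacement is at most $(1-\rho)^{-B}$ times its probability with replacement.

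*Proof.* Let the urn hold $N_b$ balls of colour $b$, and let the sequence contain $k_b$ of that colour. We may assume $k_b\le N_b$. Put
$$h=k/N,\qquad \phi(v)=\log\frac{1-v}{1-h},\qquad \Phi=\int_0^h\phi .$$
Since $\sum_bk_b=k$, the logarithm of the ratio of the two probabilities is
$$\sum_b\sum_{0\le i<k_b}\phi(i/N_b)-\sum_{0\le i<k}\phi(i/N).$$
The function $\phi$ is decreasing and vanishes at $h$. So the inner sum for colour $b$ is at most $\phi(0)+N_b\Phi$, and the last sum is at least $N\Phi$. The difference is at most $B\phi(0)\le-B\log(1-\rho)$. ∎

Let $d_\infty$ be the uniform distance between multivariate distribution functions. When $\Omega_0\ne\emptyset$, let $\mathcal C$ be the set of laws on $\mathbb R^{\Omega_0}$ that either are mixtures of fewer than $K_0$ products, or have a coordinate independent of the others.

**Lemma 11.** The number $\delta=\frac13\inf_{Q\in\mathcal C}d_\infty(P_*,Q)$ is positive.

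*Proof.* Convergence in $d_\infty$ implies weak convergence, and $P_*\notin\mathcal C$. So it suffices to show that $\mathcal C$ is weakly closed. Independence of a given coordinate from the others passes to weak limits.

Suppose that mixtures of $K_0-1$ products converge weakly. Pass to a subsequence along which the weights converge. The mixtures are tight, so each component with positive limiting weight is tight. Along a further subsequence these components converge to product laws. The limit is therefore a mixture of at most $K_0-1$ products. ∎

**Proposition 12.** Fix $\lambda\in[\frac12,1)$. Put $m=\lceil\lambda n\rceil$ and $\mu_n=\lambda m/n\in[\lambda^2,1)$. There are positive constants $C=C(\lambda,K_0,s_0)$, $\kappa=\kappa(\lambda,P_*)$, $\eta=\eta(P_*)$ and events $E_n$ such that, for all large $n$,
$$\mathbb P(E_n^c\cap\{w_n\le\eta\})\le e^{-\kappa n},\tag{6}$$
and, for every $M=(K,\Omega)\ne M_0$ with $t=|\Omega\setminus\Omega_0|$,
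$$\mathbb E\big[\mathbf 1_{E_n}e^{\mu_n(T(M)-T(M_0))}\big]\le\exp\big(CK(s_0+t)B\gamma_n-\kappa n\mathbf 1\{M\text{ underfits}\}\big).\tag{7}$$

*Proof.* An empirical distribution is a mixture of $n$ point masses, so $T(K,\Omega)=T(n,\Omega)$ for $K\ge n$. It suffices to treat $K\le n$.

*Step 1: conditioning.* Fix a representation $P_*=\sum_{k\le K_0}\pi_k^*\bigotimes_jP_{kj}$. By minimality, every $\pi_k^*$ is positive. Let $Z_i$ be the latent label of $X_i$, and let $n_k$ be the size of class $k$.

Let $\mathcal G$ be the $\sigma$-field generated by:

- the class sizes $n_k$;
- the empirical laws $\widehat P_{kj}$ of variable $j$ in class $k$, for $j\in\Omega_0$;
- the empirical laws $\widehat P_j$ of the whole columns $j\notin\Omega_0$.

The bins and $w_n$ are $\mathcal G$-measurable. Given $\mathcal G$, the rows are exchangeable and the labels are in uniformly random order. Given also the labels, the values making up the various $\widehat P_{kj}$ and $\widehat P_j$ are in independent, uniformly random orders.

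Put $S=\Omega\cup\Omega_0$ and
$$\widetilde P=\sum_k\frac{n_k}n\bigotimes_{j\in\Omega_0}\widehat P_{kj}.$$
Let $p$ be the binned version of $\widetilde P\otimes\bigotimes_{j\in S\setminus\Omega_0}\widehat P_j$. Let $\mathcal Q$ be the set of $S$-marginals of the laws in model $M$. For $I\subset[n]$ define
$$\Lambda(I)=\sup_{q\in\mathcal Q}\sum_{i\in I}\log\frac{q(Y_{i,S})}{p(Y_{i,S})}.$$
All denominators are positive. Variables outside $S$ contribute equally to $T(M)$ and $T(M_0)$, and $p$ is the $S$-marginal of a law in model $M_0$. Hence
$$T(M)-T(M_0)\le\Lambda([n]).\tag{8}$$

*Step 2: return to independent sampling.* Put $\rho=(1+\lambda)/2$, and consider the $n$ cyclic intervals $I\subset[n]$ of length $m$. Let $E_I$ be the event that $I$ contains at most $\rho n_k$ members of class $k$, for every $k$. Put $E'=\bigcap_IE_I$.

The sum $\sum_i(\mathbf 1\{i\in I\}-\rho)\mathbf 1\{Z_i=k\}$ has bounded independent terms and mean $\pi_k^*(m-\rho n)$, which is negative and of order $n$. By Hoeffding's inequality and a union bound, $E'$ fails with probability exponentially small in $n$.

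Each index lies in $m$ of the intervals, so $m\Lambda([n])\le\sum_I\Lambda(I)$. By convexity,
$$e^{\mu_n\Lambda([n])}\le\frac1n\sum_Ie^{\lambda\Lambda(I)}.$$
Exchangeability then gives
$$\mathbb E\big[\mathbf 1_{E'}e^{\mu_n\Lambda([n])}\mid\mathcal G\big]\le\mathbb E\big[\mathbf 1_{E_{[m]}}e^{\lambda\Lambda([m])}\mid\mathcal G\big].$$

Given $\mathcal G$, the sequence $(Z_i,Y_{i,S})_{i\le m}$ is generated by draws without replacement. There is one urn of labels, with $K_0$ colours, and there are $K_0s_0+t$ urns with $B$ colours. On $E_{[m]}$, at most a fraction $\rho$ of each urn is drawn. If all draws were made with replacement, the $Y_{i,S}$ would be i.i.d. with law $p$. Applying Lemma 10 to each urn, and then Lemma 9, yields
$$\mathbb E\big[\mathbf 1_{E'}e^{\mu_n\Lambda([n])}\mid\mathcal G\big]\le\exp\Big(CK(s_0+t)B\gamma_n-\frac{1-\lambda}2m\Delta^2\Big),\tag{9}$$
where $\Delta=\inf_{q\in\mathcal Q}\mathrm{TV}(p,q)$. The constant $C$ absorbs the factor $(1-\rho)^{-K_0-(K_0s_0+t)B}$.

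If $\Omega_0=\emptyset$, no model underfits. We then take $E_n=E'$ and $\eta=1$.

*Step 3: separation.* Otherwise put $\eta=\delta/s_0$ and $E_n=E'\cap E''$, where
$$E''=\{d_\infty(\widetilde P,P_*)\le\delta,\ w_n\le\eta\}\in\mathcal G.$$
When all classes are nonempty,
$$d_\infty(\widetilde P,P_*)\le\sum_k|n_k/n-\pi_k^*|+\sum_{k,j}d_\infty(\widehat P_{kj},P_{kj}).$$
Apply Hoeffding's inequality to the $n_k$, and the Dvoretzky–Kiefer–Wolfowitz inequality conditionally on the labels. The distance exceeds $\delta$ with exponentially small probability. This proves (6).

Let $R$ map each bin to its most frequent sample value, coordinate by coordinate. Bins with no observations are mapped anywhere. Let $R(q)$ denote the image under $R$ of the $\Omega_0$-marginal of $q$. If $M$ underfits, then $R(q)\in\mathcal C$ for every $q\in\mathcal Q$.

Bins are intervals. So replacing a sample value by its bin's representative moves it across a given threshold only if it lies in the bin containing that threshold and differs from the representative. The marginals of $\widetilde P$ are the empirical marginals. Therefore $d_\infty(R(p),\widetilde P)\le s_0w_n$.

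On $E''$, for underfitting $M$ and $q\in\mathcal Q$, it follows that
$$\mathrm{TV}(p,q)\ge d_\infty(R(p),R(q))\ge3\delta-\delta-\delta=\delta.$$
Together with (8) and (9), this proves (7). ∎

## 5. Proof of Theorem 1

Drop the index $n$ from $u_n$, $v_n$ and $J_n$. We may assume $J\le e^{(1-\varepsilon)u}$, since otherwise the bound is trivial. Choose $\lambda$ with $\lambda^2=1-\varepsilon/4$. With $C$ from Proposition 12, put
$$A=\frac{4C}\varepsilon\max\{2(x_0+1),\,s_0+2\},\qquad\zeta=2Je^{-(1-\varepsilon/2)u}.$$
Then $\zeta\le2e^{-\varepsilon u/2}\le\frac12$ for large $n$. We use the fact that $[J]$ has at most $(2J)^y$ subsets of size at most $y$.

*Overfitting.* Put
$$y=x(M)-x_0=(K-K_0)s_0+(K-1)t.$$
Then $y\ge\max\{1,t\}$, $K\le x_0+y+1$, and
$$K(s_0+t)\le2x(M)\le2(x_0+1)y.$$
By (1), (7) and Markov's inequality,
$$\mathbb P(E_n,\ W(M)\ge W(M_0))\le e^{\varepsilon uy/4-\mu_nuy}\le e^{-(1-\varepsilon/2)uy}.$$
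At most $(x_0+y+1)(2J)^y$ overfitting models have a given $y$. Their total contribution is at most
$$\sum_{y\ge1}(x_0+y+1)\zeta^y=O(\zeta).$$

*Underfitting.* Put $x=x(M)$. Then $t\le x$, $K\le x+1$ and $Kt\le2x$, so $K(s_0+t)\le(s_0+2)(x+1)$. The same argument gives
$$\mathbb P(E_n,\ W(M)\ge W(M_0))\le e^{-\kappa n+(x_0+1)u+v}\,e^{-(1-\varepsilon/2)ux}.$$
At most $(x+1)2^{s_0}(2J)^x$ models have a given $x$. Since $u+v=o(n)$, summing over $x\ge0$ gives
$$\mathbb P(E_n,\ \exists\text{ underfitting }M:W(M)\ge W(M_0))=O(e^{-\kappa n/2}).\tag{10}$$

Both $\zeta$ and $e^{-\kappa n/2}$ are $o(Je^{-(1-\varepsilon)u})$. Adding the bound on $\mathbb P(E_n^c)$ from (6) completes the proof. ∎

## 6. Proofs of Theorem 2 and Corollary 3

### Theorem 2(a)

*The number of bins must diverge.* Suppose $B_n=B$ along a subsequence. Choose a nonzero continuous $\psi$ supported in $[0,1/(2B)]$, with $|\psi|\le1$ and $\int\psi=0$. On $[0,1]^J$, the density
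$$1+\psi(z_1)\psi(z_2)=\tfrac12\sum_\pm(1\pm\psi(z_1))(1\pm\psi(z_2))$$
has $M_0=(2,\{1,2\})$. The uniform law has $M_0=(1,\emptyset)$.

The array $(\max\{X_{ij},1/(2B)\})_{i,j}$ has the same distribution under both laws. With probability tending to one, all cut points exceed $1/(2B)$, and the binned data are then determined by this array. So $\widehat M$ cannot be consistent under both laws.

For the other two claims, let $P^{(p)}$ be the law whose first two coordinates both equal one Bernoulli$(p)$ variable $Z$, and whose other coordinates are independent and uniform on $[0,1]$. For $0<p<1$ it has $M_0=(2,\{1,2\})$.

*The penalty must be $o(n)$.* Under $P^{(p)}$, the difference $T(M_0)-T(1,\emptyset)$ is at most $n$ times the empirical entropy of $Z$. The penalties differ by at least $c_nB_n$. Suppose $c_nB_n\ge hn$ along a subsequence, with $h>0$. Choose $p$ with entropy below $h$. Then $(1,\emptyset)$ beats $M_0$ with probability tending to one along that subsequence.

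*The multiplier must be at least $\frac12$.* Take $p=\frac12$. Since $B_n\to\infty$, the bins separate the two values of $Z$ with probability tending to one. In that case
$$G_n:=T(2,\{1,2,3\})-T(M_0)=n\widehat I(Z;Y_{\cdot3}),\tag{11}$$
where $\widehat I$ is the empirical mutual information. The penalties of these two models differ by $u_n$.

Let $N_b\ge1$ be the count in bin $b$ of the third variable. Let $\bar Z_b$ be the mean of $Z$ in that bin, and $\bar Z$ the overall mean. Pinsker's inequality gives
$$G_n\ge2\sum_bN_b(\bar Z_b-\bar Z)^2=2\sum_bN_b(\bar Z_b-\tfrac12)^2-2n(\bar Z-\tfrac12)^2.$$
Given the third column, the terms $N_b(\bar Z_b-\frac12)^2$ are independent, with mean $\frac14$ and variance at most $\frac18$. Hence $G_n\ge B_n/2-o_{\mathbb P}(B_n)$. Consistency requires $G_n\le u_n$ with probability tending to one, so $\liminf c_n\ge\frac12$. ∎

### Theorem 2(b)

Split the rows into the first $\lfloor n/2\rfloor$ and the rest. For $j\notin\Omega_0$, let $\Gamma_j$ be $n$ times the empirical mutual information between this split and $Y_{\cdot j}$. The $\Gamma_j$ are i.i.d. We claim that
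$$\mathbb P(\Gamma_j\ge u_n+1)\ge e^{-u_n-O(\log n)}.\tag{12}$$

Merge the first $\lfloor B/2\rfloor$ bins, and merge the others. This cannot increase the mutual information. The first merged bin holds a uniformly random set of $N$ rows, where $N\in[n/3,\,n/2+1]$ is deterministic.

The resulting $2\times2$ table is determined by the hypergeometric number $k$ of these rows in the first half. Let $\Gamma(k)$ be $n$ times its mutual information. Stirling's formula shows that each feasible $k$ has probability $e^{-\Gamma(k)+O(\log n)}$, uniformly in $k$. Moreover:

- At the most likely $k$, which has probability at least $1/(n+1)$, we have $\Gamma(k)=O(\log n)$.
- At the largest feasible $k$, Pinsker's inequality gives $\Gamma(k)\ge n/20$ for large $n$.
- A unit change in $k$ changes $\Gamma(k)$ by $O(\log n)$.

Since $\log n\ll u_n\ll n$, some feasible $k$ satisfies $u_n+1\le\Gamma(k)\le u_n+O(\log n)$. This proves (12).

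The number of irrelevant $j$ with $\Gamma_j\ge u_n+1$ is therefore binomial with mean at least $e^{\varepsilon u_n/2}\gg n^2$. With probability tending to one there is a set $\Omega$ of $n^2$ such variables. Use weights $\frac12$ and the empirical marginals of the two halves as parameters. This gives
$$T(2,\Omega)-T(1,\emptyset)\ge\sum_{j\in\Omega}\Gamma_j-n\log2.$$
Also $T(M_0)-T(1,\emptyset)\le ns_0\log B$, and $\mathrm{pen}_n(2,\Omega)-\mathrm{pen}_n(M_0)\le c_n+u_n|\Omega|$. Hence, for large $n$,
$$W(2,\Omega)-W(M_0)\ge n^2-c_n-n\log2-ns_0\log n>0.\qquad∎$$

### Corollary 3

For BIC, $u_n=\frac12(B_n-1)\log n\gg B_n\gamma_n$. Under (2), $w_n\le1/B_n\le\eta$ eventually. In case (b), Theorem 1 bounds the error probability by $n^{(1-\varepsilon B_n)/2}$. This is summable, so the Borel–Cantelli lemma proves (b). Part (c) follows from Theorem 2(b). Part (a) follows from (b) and Theorem 2(a). ∎

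## 7. Proof of Theorem 4

By (6), (10) and the Borel–Cantelli lemma, almost surely $M_0$ eventually beats every underfitting model.

Let $M$ overfit, and put $y=x(M)-x_0$. Let $p_B$ be the true law of an observation discretized with $B$ bins. Define
$$\Lambda_n(M,B)=\sup_q\sum_{i\le n}\log\frac{q(Y_i)}{p_B(Y_i)}\ge0,$$
where $q$ ranges over model $M$ with $B$ bins. Then $T(M)-T(M_0)\le\Lambda_n(M,B_n)$.

Choose $\beta>1$ and $\lambda\in[\frac12,1)$ with $\beta^2/\lambda<\liminf u_n/\log\log n$. Theorem 5 gives $\mathbb Ee^{\lambda\Lambda_N(M,B)}\le e^{CyB}$, with $C$ independent of $N$, $M$ and $B$.

We use a standard reverse-martingale argument; see [14]. Averaging over leave-one-out samples shows that $\Lambda_n(M,B)/n$ is a reverse submartingale for the exchangeable filtration. Doob's inequality, applied to $\exp(\lambda N\Lambda_n/n)$ for $n\ge N$, gives
$$\mathbb P\big(\exists n\ge N:\ \lambda N\Lambda_n(M,B)/n\ge h\big)\le e^{CyB-h}.$$
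Take $N=N_l=\lceil\beta^l\rceil$ and $h=y\big((C+J)B+\beta\log l\big)$. The sum of these bounds over $l$, $B$ and overfitting $M$ is at most
$$\sum_{l\ge1}l^{-\beta}\sum_{B\ge2}\sum_{y\ge1}(x_0+y+1)(2J)^ye^{-yJB}<\infty.$$

If $N_l\le n<N_{l+1}$, then $n\le\beta N_l$ and $\log l=\log\log n+O(1)$. So almost surely, for all large $n$ and all overfitting $M$,
$$T(M)-T(M_0)\le\frac{\beta y}\lambda\big((C+J)B_n+\beta\log\log n+O(1)\big)<yu_n.$$
The last step uses $B_n=o(u_n)$. The penalties differ by at least $yu_n$, which proves strong consistency.

For sharpness, take $P^{(1/2)}$ from Section 6, with an even number of equal-width bins on $[0,1]$. Put $\xi_i=2Z_i-1$ and $\xi_i'=\operatorname{sign}(X_{i3}-\frac12)$. Merging bins in (11) and applying Pinsker's inequality gives
$$G_n\ge\frac n2\Big(\frac1n\sum_i\xi_i\xi_i'-\bar\xi\,\bar\xi'\Big)^2.$$
By the law of the iterated logarithm, $\limsup G_n/\log\log n\ge1$ almost surely. If $\limsup u_n/\log\log n<1$, then $(2,\{1,2,3\})$ beats $M_0$ infinitely often. ∎

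## 8. Theorem 1 contains the earlier theorem

Assume the hypotheses of [1] listed in Section 1.2.

*The targets agree.* Suppose $P$ has a $K$-component representation with positive weights, in which three variables have linearly independent component laws. The joint law of two of them has tensor rank $K$, so $K_0=K$.

Suppose coordinate $j$ is independent of the others, with marginal $P_j$. Choose one of the three variables $l\ne j$. Then $\sum_k\pi_k(P_{kj}-P_j)\otimes P_{kl}=0$, and linear independence gives $P_{kj}=P_j$ for all $k$. The converse is immediate. So $\Omega_0$ is the set of relevant variables in the sense of [1].

*The mesh tends to zero.* The marginals have no atoms and the endpoints become dense, so the largest bin probability tends to zero. The Glivenko–Cantelli theorem gives $w_n\to0$ almost surely.

*The penalties satisfy (1).* The list of models is finite. Let $\bar x$ be the largest value of $x(M)$ on it. Eventually every overfitting model has penalty at least $2\,\mathrm{pen}_n(M_0)$. Hence (1) holds with
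$$u_n=\mathrm{pen}_n(M_0)/\bar x,\qquad v_n=2\,\mathrm{pen}_n(M_0),$$
and $B_n\ll u_n\ll n$.

*The likelihoods are equivalent.* The bin-length factors in [1] are common to all models and cancel. That paper also keeps all parameters above a numerical floor, for which it suggests the order $n^{-1-\alpha}$ with $\alpha>0$.

A floor can only lower $T(M)$. Mixing each parameter vector with the uniform one shows that a floor of at most $1/n$ lowers $T(M_0)$ by at most $2(K_0+JB)$ for large $n$. This is $o(\mathrm{pen}_n(M_0))$, so it can be added to $\mathrm{pen}_n(M_0)$ without affecting the previous paragraph.
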